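\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\des}{\operatorname{des}}
\newcommand{\pk}{\operatorname{peak}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cT}{\mathscr T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ultra-Log-Concavity for Stack-Sorting Fibers]{An Elementary Proof of Ultra-Log-Concavity\\ for Stack-Sorting Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant recently showed that the descent polynomial of any fiber of West's stack-sorting map on $S_n$ is ultra-log-concave of order $n-1$. He encoded the fiber by matchings in a forest, converted these into the bases of a laminar matroid, and applied the theory of Lorentzian polynomials. We give a short proof that uses only the definition of the map and elementary linear algebra. One induction describes the fiber by a laminar system of inequalities. Once violations of these inequalities are given small positive weights, log-concavity reduces to a sum-of-squares identity. The same argument recovers Defant's matroid theorem and his refinement by peaks.
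\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stack-Sorting Fibers}
In this article, a \dfn{word} is a finite sequence of distinct positive integers, and $|\sigma|$ is the length of a word $\sigma$. For $n\geq1$, the set $S_n$ consists of the words whose letters are $1,\ldots,n$. West's \dfn{stack-sorting map} $s$ \cite{West} fixes the empty word and satisfies
\[s(\alpha m\beta)=s(\alpha)s(\beta)m\]
whenever the letter $m$ exceeds all letters of $\alpha$ and $\beta$.

Two adjacent letters $ab$ of a word form a \dfn{descent} if $a>b$ and an \dfn{ascent} if $a<b$. In either case, the larger letter is called the \dfn{top}. We write $\DT(\sigma)$ and $\AT(\sigma)$ for the sets of descent tops and ascent tops of $\sigma$, and we put $\des(\sigma)=|\DT(\sigma)|$. The descent polynomial of the fiber over $\pi\in S_n$ is
\[D_\pi(x)=\sum_{\sigma\in s^{-1}(\pi)}x^{\des(\sigma)}.\]
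This polynomial is symmetric and unimodal by work of B\'ona \cite{Bona} and $\gamma$-nonnegative by work of Br\"and\'en \cite{Actions}. Defant conjectured that it is real-rooted \cite{Counting}, and he recently established the coefficient inequalities that this conjecture predicts.

Let $b_0,\ldots,b_d$ be nonnegative, and put $t_k=b_k/\binom dk$. The polynomial $\sum_kb_kx^k$ is \dfn{ultra-log-concave of order $d$} if $t_k^2\geq t_{k-1}t_{k+1}$ for $0<k<d$ and no zero term $t_k$ lies between two positive terms. Because binomial coefficients are log-concave, this implies $b_k^2\geq b_{k-1}b_{k+1}$.

\begin{theorem}[{\cite[Theorem~1.1]{Defant}}]\label{thm:fiber}
If $\pi\in S_n$, then $D_\pi(x)$ is ultra-log-concave of order $n-1$, and hence log-concave.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof also yields two refinements from \cite{Defant}. The first concerns
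\[\cD_\pi(\mathbf x,\mathbf y)=\sum_{\sigma\in s^{-1}(\pi)}\prod_{a\in\DT(\sigma)}x_a\prod_{b\in\AT(\sigma)}y_b;\]
its terminology is recalled in Section~\ref{subsec:laminar}. The second involves the number $\pk(\sigma)=|\DT(\sigma)\cap\AT(\sigma)|$ of \dfn{peaks} of $\sigma$.

\begin{theorem}[{\cite[Theorem~1.2]{Defant}}]\label{thm:top}
If $\pi\in S_n$ has a nonempty fiber, then $\cD_\pi(\mathbf x,\mathbf y)$ is Lorentzian, and it is the basis generating polynomial of a rank-$(n-1)$ laminar matroid.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Defant}}]\label{thm:peaks}
If $\pi\in S_n$ and $0\leq\lambda\leq2$, then $\sum_{\sigma\in s^{-1}(\pi)}\lambda^{\pk(\sigma)}x^{\des(\sigma)}$ is ultra-log-concave of order $n-1$.
\end{theorem}

Defant states the last result by saying that the degree-$(n-1)$ homogenization is Lorentzian, which is equivalent by \cite[Example~2.26]{BH}.

\subsection{Comparison with Earlier Work}
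The first proof of Theorem~\ref{thm:fiber} in \cite{Defant} passes from permutations to decreasing binary plane trees, then to noncrossing matchings, then to matchings in an auxiliary forest, and finally to the bases of a matroid. It concludes with two theorems of Br\"and\'en and Huh \cite{BH}: matroid basis generating polynomials are Lorentzian, and nonnegative linear substitutions preserve this property. The second proof in \cite{Defant}, which is the one that gives Theorem~\ref{thm:peaks}, uses the same forest together with integral operators on Lorentzian polynomials.

We simplify both the combinatorics and the inequality. First, we allow a preimage of $\pi$ to be a list of words. The resulting statement follows by induction from the definition of $s$, so no trees, matchings, or forest are needed. Second, we replace the indicator function of the fiber by a strictly positive weight. This eliminates the exchange and connectivity conditions that the general theory uses to control vanishing coefficients, and what remains is a few lines of linear algebra. Our proofs of Theorems~\ref{thm:fiber} and~\ref{thm:peaks} quote no outside results.

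Several of the ideas have earlier sources. The discovery that the tops in a fiber obey laminar constraints is from \cite{Defant}, and our lists of words play the role of the lists of trees and the partial matchings in \cite[Sections~3.1 and~3.4]{Defant}. Inequalities of this type for matroid bases go back to Stanley \cite{Stanley}. Lemma~\ref{lem:cone} is a special case of known closure properties \cite[Corollary~2.11]{BH}; its proof is the common-hyperplane argument of Anari, Liu, Oveis Gharan, and Vinzant \cite[Lemmas~3.3 and~3.4]{ALOV}, reduced to quadratic forms. Weights $\eps^\nu$ with $\nu$ an M-convex function appear in \cite[Theorem~3.14]{BH}, and our $\nu$ is a laminar convex function, a standard example from \cite{Murota}. In that generality the quadratic case is handled through tree metrics (see also \cite{Trees}); for our $\nu$ it is the identity \eqref{eq:squares}. Our contribution is the direct induction, together with the observation that these weights make the whole proof elementary and accommodate peaks with almost no extra work.

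\subsection{Outline}
Section~\ref{sec:prelim} contains the linear algebra, and Section~\ref{sec:lists} describes the fibers. We prove Theorems~\ref{thm:fiber} and~\ref{thm:top} in Section~\ref{sec:weights} and Theorem~\ref{thm:peaks} in Section~\ref{sec:peaks}. Section~\ref{sec:further} comments on real-rootedness.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a nonempty finite set. We identify its elements with the standard basis vectors of $\RR^E$.

\subsection{Hyperbolic Forms}
Call a symmetric bilinear form $Q$ on $\RR^E$ \dfn{hyperbolic} if it is not positive definite on any $2$-dimensional subspace. Equivalently, its matrix has at most one positive eigenvalue. We need two standard facts.

\begin{lemma}\label{lem:basic}
Let $Q$ be a symmetric bilinear form on $\RR^E$.
\begin{enumerate}
\item[(a)] If $Q(z,z)\leq0$ for all $z$ in the kernel of some linear functional, then $Q$ is hyperbolic.
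\item[(b)] If $Q$ is hyperbolic and $Q(u,u)>0$, then $Q(u,u)Q(z,z)\leq Q(u,z)^2$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), every $2$-dimensional subspace contains a nonzero vector of the kernel. If (b) failed, then the Gram matrix of $u$ and $z$ would be positive definite, so these vectors would span a plane on which $Q$ is positive definite.
\end{proof}

Let $C$ be the set of nonzero vectors in $\RR^E$ with nonnegative coordinates.

\begin{lemma}\label{lem:cone}
Let $d\geq2$, and let $W$ be a symmetric $d$-linear form on $\RR^E$ such that $W(e_1,\ldots,e_d)>0$ for all $e_1,\ldots,e_d\in E$. If $W(\cdot,\cdot,w_3,\ldots,w_d)$ is hyperbolic for all $w_3,\ldots,w_d\in E$, then it is hyperbolic for all $w_3,\ldots,w_d\in C$.
\end{lemma}

\begin{proof}
We may assume $d\geq3$. Fix $w_4,\ldots,w_d\in C$, and write $Q_u=W(\cdot,\cdot,u,w_4,\ldots,w_d)$. Suppose that $u,v\in C$ and that $Q_u$ and $Q_v$ are hyperbolic. Since $W$ is symmetric, we can define
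\[\varphi(z)=Q_u(v,z)=Q_v(u,z).\]
Since $W$ is positive on $C^d$, we have $Q_u(v,v)>0$ and $Q_v(u,u)>0$. By Lemma~\ref{lem:basic}(b), both $Q_u(z,z)$ and $Q_v(z,z)$ are nonpositive when $\varphi(z)=0$. Hence, $Q_{u+v}=Q_u+Q_v$ is hyperbolic by Lemma~\ref{lem:basic}(a).

The set of $u\in C$ for which $Q_u$ is hyperbolic is therefore closed under addition and positive scaling. If it contains $E$, it equals $C$. By symmetry, the same reasoning applies to each of $w_3,\ldots,w_d$, so we can enlarge their ranges from $E$ to $C$ one at a time.
\end{proof}

\subsection{Laminar Families}\label{subsec:laminar}
A family $\cA$ of subsets of $E$ is \dfn{laminar} if any two of its members are disjoint or nested. The rest of this subsection is needed only to interpret Theorem~\ref{thm:top}.

Given a laminar family $\cA$ and a \dfn{capacity} $c(A)\in\mathbb Z_{\geq0}$ for each $A\in\cA$, the sets $I\subseteq E$ with $|I\cap A|\leq c(A)$ for all $A\in\cA$ are the independent sets of a matroid, called a \dfn{laminar matroid} \cite{FifeOxley}. The \dfn{basis generating polynomial} of a matroid is the sum of $\prod_{e\in B}z_e$ over its bases $B$. As in \cite{Defant} and \cite[Theorem~2.25]{BH}, a homogeneous polynomial of degree $d$ with nonnegative coefficients is \dfn{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ has a hyperbolic Hessian. For a basis generating polynomial, M-convexity is just the symmetric exchange property of bases, which holds in every matroid \cite{Brualdi}.

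\section{Lists of Words and Laminar Constraints}\label{sec:lists}

For a word $\sigma$, let $E(\sigma)$ consist of two symbols $a^+,a^-$ for each letter $a$ of $\sigma$, and define
\[T(\sigma)=\{a^+:a\in\DT(\sigma)\}\cup\{a^-:a\in\AT(\sigma)\}\subseteq E(\sigma).\]
Each pair of adjacent letters contributes its own symbol, so $|T(\sigma)|=|\sigma|-1$ when $\sigma$ is nonempty.

A \dfn{piecewise preimage} of a word $\pi$ is a list $\bm\sigma=(\sigma^1,\ldots,\sigma^h)$ of $h\geq0$ nonempty words such that $s(\sigma^1)\cdots s(\sigma^h)=\pi$. Put $T(\bm\sigma)=T(\sigma^1)\cup\cdots\cup T(\sigma^h)$. Then
\begin{equation}\label{eq:length}
h=|\pi|-|T(\bm\sigma)|.
\end{equation}

For a letter $a$ of $\pi$, let $\pi[a]$ be the longest run of consecutive letters of $\pi$ that ends with $a$ and contains no letter larger than $a$. Call a set $I\subseteq E(\pi)$ \dfn{$\pi$-feasible} if
\[|I\cap E(\pi[a])|\leq|\pi[a]|-1\qquad\text{for every letter $a$ of $\pi$.}\]

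\begin{proposition}\label{prop:lists}
For every word $\pi$, the sets $E(\pi[a])$ form a laminar family, and $T$ is a bijection from the piecewise preimages of $\pi$ to the $\pi$-feasible sets. In particular, if $\pi\in S_n$, then $T$ is a bijection from $s^{-1}(\pi)$ to the $\pi$-feasible sets of size $n-1$.
\end{proposition}

\begin{proof}
We induct on $|\pi|$. When $\pi$ is empty, the empty list corresponds to the empty set. Otherwise, write $\pi=LmR$ with $m$ the largest letter. Then $\pi[m]=Lm$, while $\pi[a]=L[a]$ for $a$ in $L$ and $\pi[a]=R[a]$ for $a$ in $R$. Laminarity follows by induction. We also see that the $\pi$-feasible sets are the unions $I_L\cup J\cup I_R$ in which $I_L$ is $L$-feasible, $J\subseteq\{m^-,m^+\}$, $I_R$ is $R$-feasible, and
\begin{equation}\label{eq:room}
|I_L|+|J|\leq|L|.
\end{equation}

Now let $\bm\sigma$ be a piecewise preimage of $\pi$, and let $\alpha m\beta$ be its word containing $m$. The image $s(\alpha)s(\beta)m$ of this word ends with $m$. Hence, the later words of $\bm\sigma$ form a piecewise preimage $\bm\rho$ of $R$. The earlier words, followed by whichever of $\alpha,\beta$ are nonempty, form a piecewise preimage $\bm\tau$ of $L$. Let $J$ contain $m^-$ if $\alpha$ is nonempty and $m^+$ if $\beta$ is nonempty. Since $m$ is the top of every adjacent pair containing it,
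\[T(\bm\sigma)=T(\bm\tau)\cup J\cup T(\bm\rho).\]
Conversely, a triple $(\bm\tau,J,\bm\rho)$ comes from exactly one $\bm\sigma$ if $\bm\tau$ has at least $|J|$ words, and from none otherwise. Indeed, the last $|J|$ words of $\bm\tau$ must be the nonempty ones among $\alpha,\beta$, and $J$ specifies which these are. By \eqref{eq:length}, the condition on $\bm\tau$ says that $|T(\bm\tau)|+|J|\leq|L|$. This is \eqref{eq:room}, so the induction hypothesis for $L$ and $R$ gives the bijection. The last assertion is the case $h=1$ of \eqref{eq:length}.
\end{proof}

\begin{example}
Let $\pi=2135467$, the running example of \cite{Defant}. Since $\pi[a]=a$ for $a\in\{1,2,4\}$, a feasible set uses only the eight symbols $3^\pm,5^\pm,6^\pm,7^\pm$. Since $\pi[5]=2135$, it uses at most three of $3^\pm,5^\pm$. The other constraints are then automatic for a set of size $6$. Thus, the fiber corresponds to the ways of omitting two of the eight symbols, at least one of which is among $3^\pm,5^\pm$. There are $5$, $12$, and $5$ ways to omit two, one, and no plus symbols, respectively, so $D_\pi(x)=5x^2+12x^3+5x^4$.
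\end{example}

\section{Positive Weights}\label{sec:weights}

\subsection{A Sum of Squares}
Fix a laminar family $\cA$ on $E$ with capacities $c(A)$, an integer $d\geq2$, and a real number $\eps\in(0,1)$. Define the \dfn{excess} of a tuple $(e_1,\ldots,e_d)\in E^d$, in which repetitions are allowed, to be
\[\nu(e_1,\ldots,e_d)=\sum_{A\in\cA}\max\bigl(0,\,|\{i:e_i\in A\}|-c(A)\bigr).\]
Let $W_\eps$ be the symmetric $d$-linear form on $\RR^E$ with $W_\eps(e_1,\ldots,e_d)=\eps^{\nu(e_1,\ldots,e_d)}$.

\begin{lemma}\label{lem:squares}
For all $e_3,\ldots,e_d\in E$, the form $Q=W_\eps(\cdot,\cdot,e_3,\ldots,e_d)$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $r(A)=c(A)-|\{i\geq3:e_i\in A\}|$, and let $\cT=\{A\in\cA:r(A)=1\}$. Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. For $e,f\in E$, the contribution of $A$ to $\nu(e,f,e_3,\ldots,e_d)$ is
\[\begin{cases}
0&\text{if }r(A)\geq2,\\
[e\in A][f\in A]&\text{if }r(A)=1,\\
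[e\in A]+[f\in A]-r(A)&\text{if }r(A)\leq0.
\end{cases}\]
Therefore,
\begin{equation}\label{eq:entries}
Q(e,f)=g_eg_f\,\eps^{\kappa(e,f)},
\end{equation}
where $g_e=\prod_{A:\,r(A)\leq0}\eps^{[e\in A]-r(A)/2}$ and $\kappa(e,f)$ is the number of members of $\cT$ containing both $e$ and $f$.

For $A\in\cT$, let $\delta(A)$ be the number of members of $\cT$ that properly contain $A$. By laminarity, the members of $\cT$ containing $e$ and $f$ form a chain, and $\delta$ takes the values $0,1,\ldots,\kappa(e,f)-1$ on this chain. Summing a geometric series gives
\[\eps^{\kappa(e,f)}=1-(1-\eps)\sum_{A\in\cT:\ e,f\in A}\eps^{\delta(A)}.\]
Consequently, every $y\in\RR^E$ satisfies
\begin{equation}\label{eq:squares}
\sum_{e,f\in E}\eps^{\kappa(e,f)}y_ey_f=\Bigl(\sum_{e\in E}y_e\Bigr)^2-(1-\eps)\sum_{A\in\cT}\eps^{\delta(A)}\Bigl(\sum_{e\in A}y_e\Bigr)^2.
\end{equation}
Taking $y_e=g_ez_e$ shows that $Q(z,z)\leq0$ whenever $\sum_eg_ez_e=0$. Now apply Lemma~\ref{lem:basic}(a).
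\end{proof}

\subsection{Application to Fibers}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Put $d=n-1$, and write $D_\pi(x)=\sum_{k=0}^db_kx^k$. There is nothing to prove if $d\leq1$, so assume $d\geq2$. Let $E=E(\pi)$. Let $\cA$ consist of the sets $E(\pi[a])$, with capacities $|\pi[a]|-1$, and all singletons, with capacity $1$. This family is laminar. A tuple in $E^d$ has excess $0$ exactly when its entries are distinct and form a $\pi$-feasible set. By Proposition~\ref{prop:lists},
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}W_\eps(e_1,\ldots,e_d)=
\begin{cases}
1&\text{if }\{e_1,\ldots,e_d\}=T(\sigma)\text{ for some }\sigma\in s^{-1}(\pi),\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and in the first case $\sigma$ is unique.

Let $u=\sum_aa^+$ and $v=\sum_aa^-$, which are vectors in $C$. Define
\[t_k=W_\eps(\underbrace{u,\ldots,u}_{k},\underbrace{v,\ldots,v}_{d-k})>0.\]
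For $0<k<d$, fill the last $d-2$ arguments of $W_\eps$ with $k-1$ copies of $u$ and $d-k-1$ copies of $v$. By Lemmas~\ref{lem:squares} and~\ref{lem:cone}, the resulting bilinear form $Q$ is hyperbolic. Lemma~\ref{lem:basic}(b) gives
\[t_{k+1}t_{k-1}=Q(u,u)Q(v,v)\leq Q(u,v)^2=t_k^2.\]
Thus, $\log t_k$ is a concave function of $k$, so
\begin{equation}\label{eq:concave}
t_j^{\,k-i}\geq t_i^{\,k-j}\,t_k^{\,j-i}\qquad\text{for }0\leq i<j<k\leq d.
\end{equation}

Now let $\eps\to0$. If $\sigma$ has $k$ descents, then $T(\sigma)$ can be ordered in $k!(d-k)!$ ways with its plus symbols first. Hence, $t_k\to k!(d-k)!\,b_k=d!\,b_k/\binom dk$ by \eqref{eq:limit}. It follows that the numbers $b_k/\binom dk$ satisfy \eqref{eq:concave}. Taking consecutive indices shows that they are log-concave, and the general case shows that no zero lies between two positive terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
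The $\pi$-feasible sets are the independent sets of a laminar matroid. By Proposition~\ref{prop:lists} and \eqref{eq:length}, they have size at most $n-1$, and those of size $n-1$ are the sets $T(\sigma)$ with $\sigma\in s^{-1}(\pi)$, each occurring once. The fiber is nonempty, so these are the bases. Assigning $x_a$ to $a^+$ and $y_a$ to $a^-$ identifies the basis generating polynomial with $\cD_\pi$.

It remains to check the Hessians when $d=n-1\geq2$. The right side of \eqref{eq:limit} equals $\partial_{e_1}\cdots\partial_{e_d}\cD_\pi$, so the Hessian of $\partial_{e_3}\cdots\partial_{e_d}\cD_\pi$ is a limit of the hyperbolic forms in Lemma~\ref{lem:squares}. It is hyperbolic because positive definiteness on a given plane is an open condition.
\end{proof}

\section{Peak Weights}\label{sec:peaks}

A peak of $\sigma$ is a letter $a$ with $a^+,a^-\in T(\sigma)$. To record peaks, we only need to change the way in which repeated symbols are penalized.

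\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Again assume $d=n-1\geq2$. First suppose $0<\lambda<2$, and take $\eps\in(0,1)$ small enough that $|1-\lambda|\leq1-\eps$. For $e,f\in E(\pi)$, let $K(e,f)$ equal $\eps$ if $e=f$, equal $\lambda$ if $\{e,f\}=\{a^+,a^-\}$ for some $a$, and equal $1$ otherwise. Let $\nu$ be the excess for the sets $E(\pi[a])$ alone, without the singletons, and define a symmetric $d$-linear form by
\[W(e_1,\ldots,e_d)=\eps^{\nu(e_1,\ldots,e_d)}\prod_{i<j}K(e_i,e_j)>0.\]

Fix $e_3,\ldots,e_d$, and put $Q=W(\cdot,\cdot,e_3,\ldots,e_d)$. By \eqref{eq:entries}, we have $Q(e,f)=g_eg_f\,\eps^{\kappa(e,f)}K(e,f)$, where the positive numbers $g_e$ now absorb all the other factors of $K$. Each set $E(\pi[b])$ contains both or neither of $a^+,a^-$, so $\kappa$ has a constant value $\kappa_a$ on $\{a^+,a^-\}^2$. With $y_e=g_ez_e$, we obtain
\[Q(z,z)=\sum_{e,f}\eps^{\kappa(e,f)}y_ey_f-\sum_a\eps^{\kappa_a}\Bigl((1-\eps)(y_{a^+}^2+y_{a^-}^2)+2(1-\lambda)y_{a^+}y_{a^-}\Bigr).\]
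Every term of the second sum is nonnegative because $|1-\lambda|\leq1-\eps$. By \eqref{eq:squares}, the first sum is nonpositive when $\sum_ey_e=0$. Hence, $Q$ is hyperbolic, and Lemma~\ref{lem:cone} applies to $W$.

As $\eps\to0$, the value $W(e_1,\ldots,e_d)$ tends to $\lambda^{\pk(\sigma)}$ if $\{e_1,\ldots,e_d\}=T(\sigma)$ with $\sigma\in s^{-1}(\pi)$, and it tends to $0$ otherwise. Let $b_k$ be the coefficient of $x^k$ in the polynomial under consideration. Exactly as in the proof of Theorem~\ref{thm:fiber}, the numbers $b_k/\binom dk$ satisfy \eqref{eq:concave}. These inequalities extend to $\lambda=0$ and $\lambda=2$ by continuity.
\end{proof}

\section{Further Directions}\label{sec:further}

Our argument does not settle Defant's conjecture that $D_\pi(x)$ is real-rooted. It works equally well for any laminar constraints and any division of $E$ into plus and minus symbols, and real-rootedness fails in that generality. For instance, take ten symbols of each sign, and count the $3$-element sets with at most two plus symbols by their number of plus symbols. The result is $120+450x+450x^2$, which has no real zeros. A proof of the conjecture must therefore use more about the constraints in Proposition~\ref{prop:lists}, such as their symmetry under exchanging $a^+$ and $a^-$.

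\end{document}
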